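# Energy transfers along field lines and locality in direction in magnetohydrodynamic turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy transfers of steady three-dimensional magnetohydrodynamic (MHD) turbulence are resolved along the wandering magnetic field lines, without a closure. The only scaling input is an upper bound $r^{\zeta_4}$ on the fourth-order structure function. We prove that the inertial-range flux through wavenumber $k$ is carried by fluctuations with $k_\parallel\lesssim k^{2-\zeta_4}$, where $k_\parallel$ is measured along the field lines. Kolmogorov scaling therefore forces the Goldreich–Sridhar bound $k_\parallel\lesssim k^{2/3}$, and it does so for all three legs of the interacting triads. For Kolmogorov scaling and equal viscosity and resistivity, the dissipation due to field-parallel gradients vanishes at large Reynolds number. We also show that the residual energy and residual helicity are confined to the Goldreich–Sridhar cone. The mean field, the cross helicity, and the kinetic and magnetic helicities are arbitrary.

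## 1. Introduction

A turbulent plasma passes energy from the forcing scale to the dissipation scale through triads of modes. Models of dynamos, plasma heating and subgrid stresses depend on which triads carry this energy. In MHD the question has two parts: whether the modes have comparable wavenumbers, and how they are oriented relative to the magnetic field. The present paper treats the second part analytically.

Verma, Ayyer and Chandra [1] computed the shell-to-shell transfers by first-order perturbation theory. They assumed isotropic Kolmogorov spectra, zero mean field and zero cross helicity, and found the nonhelical cascade to be forward and local. Aluie and Eyink [2] removed the closure. From the scaling of increments they proved that the contribution of widely separated scales to the energy flux decays as a power of the scale ratio. Their estimates hold for a single snapshot and do not distinguish parallel from perpendicular directions. We use the same kind of hypothesis, together with the time evolution, to prove that the flux is also localized in direction.

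For weak Alfvén waves on a uniform field, the three-wave resonance conditions forbid a parallel cascade [3,4]. For strong turbulence, Goldreich and Sridhar [5] proposed $k_\parallel\sim k^{2/3}$ on the basis of the critical balance hypothesis. Simulations show this anisotropy when it is measured relative to the local field [6,7]. Beresnyak [8] explained it heuristically by identifying displacement along a field line with Lagrangian time evolution. He also observed that the parallel spectrum is cut off at the Kolmogorov time. The status of critical balance is reviewed in [9,10].

Giardi and Székelyhidi [11] recently constructed non-conservative ideal flows whose Hölder exponents approach the Goldreich–Sridhar values, which shows that such anisotropy is possible. We show that it is necessary in every steady cascade with Kolmogorov scaling. We know of no earlier proof of this statement.

Our argument rests on flux freezing, which makes the two Elsässer derivatives commute. This structure also underlies [8] and [11]. We use commutator estimates of the kind introduced in [12,13], and the improved bounds on the pressure and on coarse-grained material derivatives found for the Euler equations by Isett [14]. The main technical step is to show that the coarse-grained flows almost commute when only fourth moments are controlled. Intermittency is therefore allowed.

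Kraichnan [15] and Pouquet et al. [16] argued that Alfvén waves drive the small scales towards equipartition, and Ref. [1] related the Alfvén ratio to the shell-to-shell transfers. We will show in which part of wavevector space equipartition must hold.

In Sec. 2 we derive the relations for the flux and the shell-to-shell transfers. In Sec. 3 we apply them to the dissipation range and to the Alfvén ratio. Sec. 4 gives the conclusions.

## 2. Calculation of the Energy Transfers along Field Lines

The Elsässer fields $z^\pm=u\pm b$ in a periodic box of side $2\pi$ obey

$$\partial_tz^\pm+z^\mp\cdot\nabla z^\pm=-\nabla p+\Delta w^\pm+f^\pm,\qquad \nabla\cdot z^\pm=0,\qquad w^\pm=\nu u\pm\eta b. \tag{1}$$

Any mean field is included in $b$. The forces are divergence free and contain only wavevectors $0<|\xi|\le2$. Another fixed band would change only the constants.

We consider a time-stationary random process $(z^\pm,f^\pm)$ whose samples are weak solutions of (1). Brackets denote the average over the ensemble and the box, and $\|q\|_p=\langle|q|^p\rangle^{1/p}$. We assume that $\|z^\pm\|_4$ and $\|\nabla z^\pm\|_2$ are finite, and that

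$$\|z^\pm(\cdot+y)-z^\pm\|_4\le A|y|^\sigma\ \text{ for all }y,\qquad \|f^\pm\|_2\le A^2,\qquad 0<\sigma<\tfrac12. \tag{2}$$

Thus $\zeta_4=4\sigma$. The injection rates are $\epsilon^\pm=\langle f^\pm\cdot z^\pm\rangle$. Unless stated otherwise, constants depend only on $\sigma$ and on the filter shape below.

**Shells.** Let $\vartheta$ be a smooth nondecreasing function, equal to $0$ on $[0,\frac12]$ and to $\pi/2$ on $[1,\infty)$. With $k_n=2^n$, define the Fourier multipliers

$$S_n=\cos\vartheta(|\xi|/k_n),\qquad P_n=\sin\vartheta(2|\xi|/k_n)\cos\vartheta(|\xi|/k_n).$$

Then $P_n^2=S_n^2-S_{n-1}^2$, and $S_0$ is the box average. We use the same letter for a multiplier and its kernel on $\mathbb R^3$. The amplitude and the nonlinear rate of shell $n$ are

$$a_n=Ak_n^{-\sigma},\qquad \lambda_n=k_n(a_n+\mu/a_n),\qquad \mu=\nu\|\nabla u\|_2+\eta\|\nabla b\|_2 .$$

In the inertial range $\mu\ll a_n^2$, so $\lambda_n\approx k_na_n$. The subscale stress is

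$$\tau_n(v,h)=S_n(v\otimes h)-S_nv\otimes S_nh=\tfrac12\iint S_n(y)S_n(y')\,\delta v\otimes\delta h\,dy\,dy', \tag{3}$$

where $\delta q=q(\cdot-y)-q(\cdot-y')$. By (2), $\|\tau_n(z^\mp,z^\pm)\|_2\lesssim a_n^2$.

**Field lines.** A divergence-free $H^1$ field on the torus has a unique volume-preserving flow, defined almost everywhere, and composition with this flow solves the associated transport equation [12]. Let $\Phi_s$ be the flow of $b(\cdot,t)$ at frozen time $t$. The parameter $s$ is the Alfvén travel time along a field line. Put

$$V_sq=q\circ\Phi_s,\qquad \bar V_s=\tfrac12(V_s+V_{-s}),\qquad M_s=\frac1{2s}\int_{-s}^sV_l\,dl .$$

The operator $V_s$ preserves products, averages and norms, and its adjoint is $V_{-s}$. The operator $M_s$ averages over a segment of the field line, so it suppresses fluctuations with $k_\parallel|b|\gg1/s$.

With $Z^\pm=S_Nz^\pm$, define

$$\Pi_N^\pm(s)=-\langle \bar V_s\nabla Z^\pm:\tau_N(z^\mp,z^\pm)\rangle,\qquad \mathcal D^\pm_N(s)=\langle\bar V_s\nabla Z^\pm:\nabla S_Nw^\pm\rangle .$$

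At $s=0$ these are the usual flux and resolved dissipation. For $s\neq0$ the two factors are taken at different points of one field line.

**Theorem 1.** *For all $N\ge2$ and all $s$,*

$$|\Pi^\pm_N(s)+\mathcal D^\pm_N(s)-\epsilon^\pm|\le C|s|\,\Gamma_N,\qquad \Gamma_N=k_N^2(a_N^2+\mu)^2+A^3\|b\|_4. \tag{4}$$

*Moreover $|\mathcal D_N^\pm(s)|\le Ck_Na_N\mu$.*

We next displace the three legs of a triad separately. With $z_n^\pm=P_n^2z^\pm$, let

$$T^\pm_{nqm}(s_1,s_2,s_3)=-\big\langle V_{s_3}z^\pm_n\cdot\big(V_{s_2}z^\mp_q\cdot V_{s_1}\nabla z^\pm_m\big)\big\rangle .$$

At zero displacement this is the transfer from shell $m$ to shell $n$ mediated by shell $q$. In that case $\frac12(T^++T^-)$, summed over all mediators, is the sum of the four channels $uu$, $bb$, $ub$, $bu$ of [1].

For the flux, keep the modes up to $J$ octaves above $k_N$ by setting $\tilde z^\pm=S_{N+J}z^\pm$, and average every leg along the field lines:

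$$\Pi^\pm_{N,J}[s]=-\tfrac12\iint S_N(y)S_N(y')\,\langle M_s\partial_jZ_i^\pm\;M_s\delta\tilde z^\mp_j\;M_s\delta\tilde z_i^\pm\rangle\,dy\,dy'.$$

**Theorem 2.** *Let $N\ge2$ and $J\ge1$. If $n,q,m\geq1$ lie within $J$ of $N$ and $|s_i|\le s$, then*

$$|T^\pm_{nqm}(s_1,s_2,s_3)-T^\pm_{nqm}(s_1-s_3,0,0)|\le C_J\,s\,\Gamma_N. \tag{5}$$

*Furthermore,*

$$|\Pi^\pm_{N,J}[s]-\epsilon^\pm|\le C\,2^{-\sigma J}k_Na_N^3+C_J\,s\,\Gamma_N+Ck_Na_N\mu. \tag{6}$$

Fix a sign for which $\epsilon=\epsilon^\pm>0$. Take $k=k_N$ in the inertial range, in the sense that $\mu\le a_N^2$ and $Ck_Na_N\mu\le\epsilon/4$. By the *Kolmogorov case* we mean $\sigma=\frac13$ and $\epsilon\ge c_0A^3$, with constants then allowed to depend on $c_0$. The theorems have the following consequences.

1. Let $s_N$ be the smallest $s>0$ at which $\Pi_N(s)$ has fallen to $\epsilon/2$. Define the parallel wavenumber of the flux by $k_\parallel=1/(\|b\|_4s_N)$. Equation (4) gives $s_N\gtrsim\epsilon/\Gamma_N$, that is,
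$$k_\parallel\le C\,\frac{A^3}{\epsilon}\Big(1+\frac{A}{\|b\|_4}\,k^{2-\zeta_4}\Big). \tag{7}$$
In the Kolmogorov case, $k_\parallel\lesssim1+\epsilon^{1/3}k^{2/3}/\|b\|_4$. This is the Goldreich–Sridhar relation as an inequality, including its dependence on the field strength.

2. A cascade with $k_\parallel\sim k$ over an unbounded range, at fixed $A$, $\epsilon$ and $\|b\|_4$, must have $\zeta_4\le1$. This is the Iroshnikov–Kraichnan value. As $\zeta_4\to2$, the exponent in (7) tends to zero, as in weak turbulence. The same exponents follow heuristically from the estimate $\epsilon\sim k^2a^4/(k_\parallel B_0)$ [15,17].

3. Averaging (4) over $s$ and using the Cauchy–Schwarz inequality gives $\|M_s\nabla Z\|_2\gtrsim\epsilon/a_N^2$ for $s\le c\epsilon/\Gamma_N$, with $c$ small. In the Kolmogorov case the right side is at least a constant times $\|\nabla Z\|_2$. A fixed fraction of the mean-square gradient thus lies in structures of parallel length $\gtrsim k^{-2/3}$.

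4. In a uniform field, $V_s$ multiplies a mode by $e^{isB_0\cdot\xi}$. Equation (5) then says that the mediator has zero parallel wavenumber, and that the giver and the receiver have the same one. This resonance rule [3] therefore survives in strong turbulence, along curved field lines, with a frequency uncertainty of order $\lambda_N$.

5. In the Kolmogorov case, choose first $J$ large and then $s$ a small multiple of $\epsilon/\Gamma_N$. If $\mu\ll a_N^2$, Eq. (6) shows that all but an arbitrarily small fraction of the flux survives the averaging of all three legs.

We now prove the theorems. The substitution $b\to-b$ exchanges the two signs, so we treat $z=z^+$ with $v=z^-$.

### 2.1 Estimates in a single shell

Fix $n\ge1$ and drop the index from $k_n$, $a_n$, $\lambda_n$. In this subsection and the next,

$$Z^\pm=S_nz^\pm,\qquad B=S_nb,\qquad D^\pm=\partial_t+Z^\pm\cdot\nabla,\qquad\text{so that}\quad D^+=D^-+2B\cdot\nabla .$$

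Let $W_s$ be defined like $V_s$, with $B$ in place of $b$. A *filter* is a convolution with a smooth kernel $K$, of size

$$[K]=\int(1+k|y|)\big(|K|+k^{-1}|\nabla K|\big)\,dy .$$

By (2), $\|\nabla Kz^\pm\|_4\le[K]ka$. If $\int K=0$, then also $\|Kz^\pm\|_4\le[K]a$. Since $\sigma<\frac12$, we have $\sum_{m\le n}k_ma_m^2\lesssim ka^2$.

**Lemma 1.** *We have $\|P_mp\|_2\lesssim a_m^2$ for every $m$, and $\|D^\mp Kz^\pm\|_2\lesssim[K]\lambda a$.*

*Proof.* Put $\delta_yq=q(\cdot-y)-q$. The kernel $Q_{ij}$ of $P_m(-\Delta)^{-1}\partial_i\partial_j$ annihilates constants, and it annihilates divergence-free fields in either index. Hence $P_mp=\int Q_{ij}(y)\,\delta_yv_i\,\delta_yz_j\,dy$, and (2) gives the first bound.

Next, (1) and $\nabla\cdot v=0$ give

$$D^-Kz=-\int\nabla K(y)\cdot[v(\cdot-y)-S_nv]\;\delta_yz\,dy-K\nabla p+K\Delta w^++Kf^+ .$$

Up to a factor $C[K]$, the four terms have $L^2$ norms at most $ka^2$, $\sum_m\min(k_m,k)a_m^2\lesssim ka^2$, $k\mu$, and $A^2\le ka^2$. ∎

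**Lemma 2.** *We have $\|KV_sz^\pm-V_sKz^\pm\|_2+\|KV_sz^\pm-W_sKz^\pm\|_2\lesssim[K]\,|s|\,ka^2$.*

*Proof.* Let $b'$ be $b$ or $B$, and let $V_s'$ be the corresponding operator $V_s$ or $W_s$. For any $q\in L^4$,

$$(\partial_s-b'\cdot\nabla)KV_sq=\int\nabla K(y)\cdot[b(x-y)-b'(x)]\,(V_sq)(x-y)\,dy .$$

The right side has $L^2$ norm $\lesssim[K]ka\|q\|_4$. Duhamel's formula gives

$$\|KV_sq-V'_sKq\|_2\lesssim[K]\,|s|\,ka\,\|q\|_4. \tag{8}$$

The same proof works at any scale $k_m\le k$, because $\|b-B\|_4\lesssim a_m$.

Split $z=S_0z+\sum_{1\le m<n}z_m+(1-S_{n-1}^2)z$. The constant contributes nothing. The last piece has $L^4$ norm $\lesssim a$ and is covered by (8). For the other pieces, $S_{m+1}z_m=z_m$, so

$$KV_sz_m-V_s'Kz_m=K\big(V_sS_{m+1}z_m-S_{m+1}V_sz_m\big)+\big(KS_{m+1}V_sz_m-V'_sKS_{m+1}z_m\big).$$

The filter $KS_{m+1}$ has size $\lesssim[K]$ at scale $k_m$. By (8) at that scale, both terms are $O([K]\,|s|\,k_ma_m^2)$ in $L^2$. Summing over $m$ completes the proof. ∎

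### 2.2 Alfvén characteristics and field lines

Let $\Psi_r$ be the flow of $Z^-$ from time $t$ to time $t+r$, and put $U_rq=q(\Psi_rx,t+r)$. By incompressibility and stationarity, $U_r$ preserves averages and norms of stationary fields. Its adjoint is $U_{-r}$ and its generator is $D^-$. Fix $s>0$ and put $\theta=s\lambda$.

**Lemma 3.** *Let $\int K=0$ and $[K]\le1$. Take either $g=Kz^+$ and $c=0$, or $g=Kz^-$ and $c=2$. Put $\dot g=(D^-+cB\cdot\nabla)g$. For $|r|,|l_0|\le s$,*

$$U_rW_{l_0+cr}\,g-W_{l_0}g=\int_0^rU_{r'}W_{l_0+cr'}\,\dot g\,dr'+\rho,\qquad\|\rho\|_{4/3}\lesssim\theta^2a. \tag{9}$$

*The left side has $L^2$ norm $\lesssim\theta a$.*

*Proof.* For $|r|\le s$ and $|l|\le3s$, let $Y(r,l)$ be the point reached from $x$ by following $\Psi_r$ and then moving by $l$ along a line of $B(\cdot,t+r)$. Write $q_{r,l}=U_rW_lq=q(Y(r,l),t+r)$. This random variable has the same distribution as $q$. The coarse-grained fields are trigonometric polynomials with absolutely continuous coefficients, so the derivatives below exist for almost every $r$.

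Define the slip $E=\partial_rY-Z^-_{r,l}$. Differentiation gives

$$\partial_lE=E\cdot(\nabla B)_{r,l}+R_{r,l},\qquad E(r,0)=0,\qquad R=\tfrac12(D^-Z^+-D^+Z^-),$$

and, for any spatially smooth field $q$,

$$\partial_rq_{r,l}=(D^-q)_{r,l}+E\cdot(\nabla q)_{r,l},\qquad\partial_lq_{r,l}=(B\cdot\nabla q)_{r,l}. \tag{10}$$

By Lemma 1, $\|R\|_2\lesssim\lambda a$ and $\|\dot g\|_2\lesssim\lambda a$.

Put $\gamma^\pm=(\lambda^2+|\nabla Z^\pm|^2)^{1/2}$ and $\gamma=\gamma^++\gamma^-\ge|\nabla B|$. Then $\|\gamma\|_4\lesssim\lambda$ and $\|\nabla\gamma\|_4\lesssim k\lambda$. Lemma 1, applied with $K=k^{-1}\partial_jS_n$, gives $\|D^\mp\gamma^\pm\|_2\lesssim\lambda^2$. Let

$$H(r)=\int_{-3s}^{3s}\gamma_{r,l}\,dl,\qquad I(r)=\int_{-3s}^{3s}|R_{r,l}|\,dl .$$

Grönwall's inequality gives $|E(r,l)|\le e^{H(r)}I(r)$.

We need to bound $H(r)$ for all $r$ at once. Observe that

$$D^-\gamma=D^-\gamma^++D^+\gamma^--2B\cdot\nabla\gamma^- .$$

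The last term is large, but by (10) its integral over $l$ reduces to endpoint values. Consequently, as long as $H\le1$ between $0$ and $r$, we have $H(r)\le X_1+X_2+X_3$, where

$$X_1=H(0)+2\int_{-s}^s(\gamma^-_{r,3s}+\gamma^-_{r,-3s})\,dr,\qquad X_2=\int_{-s}^s\!\int_{-3s}^{3s}\big(|D^-\gamma^+|+|D^+\gamma^-|\big)_{r,l}\,dl\,dr,$$

$$X_3=e\int_{-s}^sI(r)\int_{-3s}^{3s}|\nabla\gamma|_{r,l}\,dl\,dr .$$

The inequalities of Minkowski and Hölder give

$$\|X_1\|_4\lesssim\theta,\qquad\|X_2\|_2\lesssim\theta^2,\qquad\|X_3\|_{4/3}\lesssim\theta^3 .$$

Let $\mathcal G$ be the event that all three are less than $\frac13$. By Chebyshev's inequality, its complement has probability $O(\theta^4)$. On $\mathcal G$, continuity gives $H(r)<1$, and hence $|E|\le eI(r)$, for all $|r|\le s$.

Integrating (10) along the line $l=l_0+cr'$ gives the identity in (9), with $\rho=\int_0^rE\cdot\nabla g\,dr'$ taken along that line. On $\mathcal G$ its $L^{4/3}$ norm is $\lesssim s^2\|R\|_2\|\nabla g\|_4\lesssim\theta^2a$.

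Off $\mathcal G$, write $\rho=F-F'$, where $F$ is the left side of (9) and $F'$ is the integral. We have $\|F\|_4\le2a$ and $\|F'\|_2\lesssim\theta a$. By Hölder's inequality, the $L^{4/3}$ norm of $\rho$ off $\mathcal G$ is $\lesssim a(\theta^4)^{1/2}+\theta a(\theta^4)^{1/4}$. This proves (9).

Finally, $\|F\|_2^2\le\|F\|_2\|F'\|_2+\|F\|_4\|\rho\|_{4/3}$, so $\|F\|_2\lesssim\theta a$. ∎

**Lemma 4.** *Let $g_1,g_2,g_3$ be components of $K_1z^+$, $K_2z^-$, $K_3z^+$, with $\int K_i=0$ and $[K_i]\le1$. For $|s_i|\le s$,*

$$\langle V_{s_1}g_1\,V_{s_2}g_2\,V_{s_3}g_3\rangle=\langle(V_{s_1-s_3}g_1)\,g_2\,g_3\rangle+O(\theta a^3), \tag{11}$$

$$\langle g_1\,V_{s_2}g_2\rangle=\langle g_1g_2\rangle+O(\theta a^2), \tag{12}$$

$$\langle\bar V_sg_1\;D^-g_1\rangle=O(\theta\lambda a^2). \tag{13}$$

*Proof.* By Lemma 2 we may replace $V$ by $W$. In triple products we replace one factor at a time, estimating the error in $L^2$ and the other two factors in $L^4$.

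The first term on the right of (11) equals $\langle W_{s_1}g_1\,W_{s_3}g_2\,W_{s_3}g_3\rangle$. Apply $U_r$ to this product, with $r=(s_3-s_2)/2$. The average is unchanged. By Lemma 3, the three factors become $W_{s_1}g_1$, $W_{s_2}g_2$ and $W_{s_3}g_3$, with $L^2$ errors $O(\theta a)$. This proves (11). Applying $U_{s_2/2}$ to $g_1W_{s_2}g_2$ proves (12) in the same way.

For (13), put $g=g_1$, $\alpha=U_sg-g$ and $\beta=U_sW_sg-W_sg$. Since $U_s$ preserves the average of $g\,W_sg$,

$$0=\langle\alpha\,W_sg\rangle+\langle g\beta\rangle+\langle\alpha\beta\rangle .$$

The last term is $O(\theta^2a^2)$. For the other two, Lemma 3 gives

$$\langle\alpha\,W_sg\rangle=\int_0^s\langle\dot g\;U_{-r}W_sg\rangle\,dr=s\langle\dot g\,W_sg\rangle+O(\theta^2a^2),$$

$$\langle g\beta\rangle=\int_0^s\langle U_{-r}g\;W_s\dot g\rangle\,dr+\langle g\rho\rangle=s\langle\dot g\,W_{-s}g\rangle+O(\theta^2a^2).$$

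Adding these and dividing by $2s$ gives (13). ∎

### 2.3 Summation over the shells

*Proof of Theorem 1.* For $s=0$, Eq. (4) is the steady energy budget of $S_Nz$. Since both sides are even in $s$, we take $s>0$. The bound on $\mathcal D_N$ follows from the Cauchy–Schwarz inequality.

Let $\mathcal B(g,v,h)=\langle g_i\,\partial_j(v_jh_i)\rangle$. This form is antisymmetric in $g$ and $h$ when $\nabla\cdot v=0$. Define

$$\mathcal F_n(g,v,h)=-\langle\nabla S_ng:\tau_n(v,h)\rangle=\mathcal B(S_n^2g,v,h)-\mathcal B(S_ng,S_nv,S_nh).$$

Then $\mathcal F_0=0$ and $\mathcal F_n-\mathcal F_{n-1}=\mathcal N_n+\mathcal A_n$, where

$$\mathcal N_n=\mathcal B(P_n^2g,v,h)-\mathcal B(P_ng,S_nv,P_nh),$$

$$\mathcal A_n=\mathcal B(P_ng,S_nv,P_nh)-\mathcal B(S_ng,S_nv,S_nh)+\mathcal B(S_{n-1}g,S_{n-1}v,S_{n-1}h).$$

We evaluate these forms at $(g,v,h)=(\bar V_sz,v,z)$.

*The term $\mathcal A_n$.* This form is antisymmetric in $g$ and $h$, and it is unchanged when $S_{n+1}$ is applied to all its arguments. Apply $S_{n+1}$ and write $\mathcal A_n=\mathcal F_n-\mathcal F_{n-1}-\mathcal N_n$. Use (3) for the first two terms. For the third, use

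$$P_n(v\cdot\nabla h)-S_nv\cdot\nabla P_nh=\iint P_n(y)S_n(y')\;\delta v\cdot\nabla h(\cdot-y)\,dy\,dy' .$$

This expresses $\mathcal A_n$ as a finite sum of integrals over $y,y'$ of terms $k_n\langle K_1g\,K_2v\,K_3h\rangle$, taken componentwise, with $\int K_i=0$. The sizes $[K_i]$ grow at most linearly in $k_n(|y|+|y'|)$, while the weights decay rapidly.

Lemma 2 and (11), applied to each term, give

$$\mathcal A_n(V_sz,v,z)=\mathcal A_n(z,v,V_{-s}z)+O(s\lambda_n^2a_n^2)=-\mathcal A_n(V_{-s}z,v,z)+O(s\lambda_n^2a_n^2).$$

Hence $\mathcal A_n(\bar V_sz,v,z)=O(s\lambda_n^2a_n^2)$.

*The term $\mathcal N_n$.* By (1),

$$\mathcal N_n(g,v,z)=\big\langle P_ng\cdot\big(-D^-P_nz-\nabla P_np+P_n\Delta w^++P_nf^+\big)\big\rangle .$$

The first contribution is $O(s\lambda_n^2a_n^2)$ by Lemmas 1 and 2 and Eq. (13). Since $\nabla\cdot P_nz=0$, Lemma 2 gives $\|\nabla\cdot P_ng\|_2\lesssim sk_n^2a_n^2$. By Lemma 1, the pressure contribution is therefore also $O(s\lambda_n^2a_n^2)$.

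*The sum.* We have $\lambda_n^2a_n^2=k_n^2(a_n^2+\mu)^2$. Because $\sigma<\frac12$, the sum of these terms over $n\le N$ is $O(\Gamma_N)$. The viscous and forcing contributions telescope, so

$$\mathcal F_N(g,v,z)=-\langle\nabla S_Ng:\nabla S_Nw^+\rangle+\langle g\cdot f^+\rangle+O(s\Gamma_N).$$

By Lemma 2, $\|\nabla S_Ng-\bar V_s\nabla S_Nz\|_2\lesssim sk_N^2a_N^2$. Thus the left side is $\Pi_N^+(s)$ and the first term on the right is $-\mathcal D^+_N(s)$, each up to $O(s\Gamma_N)$. Lastly,

$$|\langle g\cdot f^+\rangle-\epsilon^+|=|\langle(z-S_0z)\cdot(\bar V_s-1)f^+\rangle|\lesssim A\,s\,\|b\cdot\nabla f^+\|_{4/3}\lesssim sA^3\|b\|_4 .$$

This proves (4). ∎

*Proof of Theorem 2.* Equation (5) is (11) at the scale $k_{N+J}$. Applying (11) under the integrals that define $\Pi^+_{N,J}[s]$ gives

$$\Pi^+_{N,J}[s]=-\langle M_s^2\nabla S_Nz:\tau_N(\tilde z^-,\tilde z^+)\rangle+O(C_Js\Gamma_N).$$

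Since $\|z^\pm-\tilde z^\pm\|_4\lesssim2^{-\sigma J}a_N$, Eq. (3) shows that removing the tildes costs $O(2^{-\sigma J}k_Na_N^3)$. The operator $M_s^2$ is an average of the $\bar V_l$ with $|l|\le2s$, so Theorem 1 gives (6). ∎

## 3. Connection with the Dissipation Range and the Alfvén Ratio

### 3.1 Anisotropy of the dissipation

At small scales the flux term in (4) is small and the dissipation term has a definite sign. This yields a statement about the full, unfiltered gradients. For $\nu=\eta\le A$, define

$$k_d=(A/\nu)^{1/\zeta_4},\qquad t_d=1/(\nu k_d^2).$$

For $\sigma=\frac13$ these are the Kolmogorov wavenumber $(A/\nu)^{3/4}$ and the Kolmogorov time $(\nu/A^3)^{1/2}$.

**Theorem 3.** *Let $0<\nu=\eta\le A$. Then $\nu\|\nabla z^\pm\|_2^2=\epsilon^\pm$, and*

$$\nu\,\|V_s\nabla z^\pm-\nabla z^\pm\|_2^2\le CA^3\Big[\big(|s|/t_d\big)^{\sigma/(1+\sigma)}+|s|\,\|b\|_4\Big]. \tag{14}$$

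*Suppose that a family of steady states with $\nu=\eta\to0$ obeys (2) with $\sigma=\frac13$ and fixed $A$, and that $\|b\|_4$ stays bounded. Then, with $\hat b=b/|b|$, for every $\beta>0$,*

$$\nu\,\big\langle|\hat b\cdot\nabla z^\pm|^2\,\mathbf 1_{|b|\ge\beta}\big\rangle\to0. \tag{15}$$

*Proof.* Write $Z=S_Nz$. We have $|\Pi_N(s)|\lesssim\|\nabla z\|_2\,a_N^2$. Letting $N\to\infty$ in (4) at $s=0$ gives $\nu\|\nabla z^\pm\|_2^2=\epsilon^\pm$. Since $\epsilon^\pm\lesssim A^3$, it follows that $\mu\lesssim(\nu A^3)^{1/2}=A^2k_d^{-2\sigma}$.

For $k_N=\kappa k_d$ with $\kappa\ge4$, we obtain

$$|\Pi_N(s)|\lesssim A^3\kappa^{-2\sigma},\qquad\Gamma_N\lesssim A^3\big(\kappa^2/t_d+\|b\|_4\big).$$

Subtracting (4) at $s$ from (4) at $0$ gives

$$\tfrac\nu2\|(V_s-1)\nabla Z\|_2^2=\mathcal D_N(0)-\mathcal D_N(s)=\Pi_N(s)-\Pi_N(0)+O(|s|\Gamma_N).$$

The symbols satisfy $(1-S_N)^2\le1-S_N^2$, so

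$$\nu\|\nabla(z-Z)\|_2^2\le\epsilon^+-\mathcal D_N(0)=\Pi_N(0)\lesssim A^3\kappa^{-2\sigma}. \tag{16}$$

The left side of (14) is therefore $\lesssim A^3(\kappa^{-2\sigma}+\kappa^2|s|/t_d+|s|\,\|b\|_4)$. For $|s|\le t_d$, choose $\kappa$ comparable to $(t_d/|s|)^{1/(2+2\sigma)}$. For $|s|>t_d$, the bound is trivial. This proves (14).

For (15), constants may depend on $A$, $\beta$ and the bound on $\|b\|_4$. For $0<s\le1$, choosing $k_m$ comparable to $1/s$ gives

$$\|V_sz^\pm-z^\pm\|_2\le2\|z^\pm-S_mz^\pm\|_2+s\|b\|_4\|\nabla S_mz^\pm\|_4\lesssim s^{1/3}.$$

The same bound then holds for $b$. The chain rule along field lines gives

$$s\,b\cdot\nabla z=(V_sz-z)+\int_0^s\big(b\cdot\nabla z-V_lb\cdot V_l\nabla z\big)\,dl .$$

Together with (14), this yields

$$\nu^{1/2}\|b\cdot\nabla z\|_1\lesssim\nu^{1/2}s^{-2/3}+s^{1/3}+(s\nu^{-1/2})^{1/8}.$$

With $s=\nu^{2/3}$ the right side tends to zero. Hence $X=\nu^{1/2}|\hat b\cdot\nabla z|\,\mathbf 1_{|b|\ge\beta}$ tends to zero in $L^1$.

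Now $X\le Y_1+Y_2$, with $Y_1=\nu^{1/2}|\nabla Z|$ and $Y_2=\nu^{1/2}|\nabla(z-Z)|$. By (2) and (16), $\|Y_1\|_4\lesssim\kappa^{2/3}$ and $\|Y_2\|_2\lesssim\kappa^{-1/3}$. Interpolation gives

$$\|X\|_2\le\|\min(X,Y_1)\|_2+\|Y_2\|_2\lesssim\|X\|_1^{1/3}\kappa^{4/9}+\kappa^{-1/3}.$$

Let $\nu\to0$ with $\kappa$ fixed up to a factor of two, and then let $\kappa\to\infty$. ∎

In the Kolmogorov case, (14) says that the vorticity and the current are almost constant along field lines over lengths much smaller than $|b|t_d$. The length $|b|t_d$ exceeds $1/k_d$ by a factor of order $\mathrm{Re}^{1/4}$, in agreement with the parallel cutoff observed in [8].

If the gradients were isotropic relative to the local field, the left side of (15) would be one third of the dissipation in the region $|b|\ge\beta$. Kolmogorov scaling is thus incompatible with such isotropy whenever that dissipation stays finite.

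### 3.2 Alfvén ratio and helical contributions

Let $u'=(1-M_s)P_nu$ and $b'=(1-M_s)P_nb$. These are the parts of shell $n$ that vary along the field lines within an Alfvén time $s$. Define $\omega'$ and $j'$ in the same way from the vorticity and the current.

**Theorem 4.** *For $n\ge1$, $\Lambda>0$ and $s=1/(\Lambda\lambda_n)$,*

$$\big|\langle|u'|^2-|b'|^2\rangle\big|+|\langle u'\times b'\rangle|+k_n^{-1}\big|\langle u'\cdot\omega'-b'\cdot j'\rangle\big|\le C a_n^2/\Lambda .$$

*Proof.* We use the identities

$$|u|^2-|b|^2=z^+\cdot z^-,\qquad 2u\times b=z^-\times z^+,$$

$$2(u\cdot\omega-b\cdot j)=z^+\cdot\nabla\times z^-+z^-\cdot\nabla\times z^+ .$$

They show that each quantity is a finite sum of terms $\langle g_1(1-M_s)^2g_2\rangle$, with $g_1,g_2$ as in Lemma 4. The operator $(1-M_s)^2$ is a superposition of the $V_l$ with $|l|\le2s$. Its weights sum to zero and have total variation at most $4$. The bound follows from (12). ∎

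Fluctuations whose parallel Alfvén frequency is far above $\lambda_n$ therefore have Alfvén ratio close to one, whenever their energy is a finite fraction of $a_n^2$. An excess of magnetic energy of order $a_n^2$, such as the Alfvén ratio near $0.5$ discussed in [1], must reside at parallel frequencies $\lesssim\lambda_n$. The same is true of the residual helicity, which drives the nonlocal helical transfer in the closure of [16]. A concentration of residual energy at small $k_\parallel$ was found within weak turbulence theory in [18].

## 4. Conclusions

We have shown that the MHD cascade, known to be local in scale [1,2], is also localized in direction about the true field lines. The central result is Eq. (4). It holds for every steady state obeying (2), and it needs no closure, isotropy, guide field or restriction on the helicities.

Under Kolmogorov scaling, Eq. (4) turns the Goldreich–Sridhar bound $k_\parallel\lesssim k^{2/3}$ into a theorem about the energy flux. The bound applies to all three legs of the triads. For $\nu=\eta$, it also forces the dissipation onto gradients perpendicular to the local field.

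The results have three limitations. First, as in other rigorous work on locality, the uniformity of the scaling bound (2) in Reynolds number is assumed and not derived. Second, Eq. (7) is one-sided and implies anisotropy only when $\zeta_4>1$. No matching lower bound holds in general, since flows that are invariant along a uniform field have $k_\parallel=0$. Third, we have not derived the $k_\parallel^{-2}$ spectrum or the value of the Alfvén ratio inside the cone.

The function $\Pi_N(s)$ can be evaluated from simulation snapshots by tracing field lines. Such a measurement would show how close real flows come to the bound (7).

## References

1. M. K. Verma, A. Ayyer and A. V. Chandra, Phys. Plasmas **12**, 082307 (2005).
2. H. Aluie and G. L. Eyink, Phys. Rev. Lett. **104**, 081101 (2010).
3. J. V. Shebalin, W. H. Matthaeus and D. Montgomery, J. Plasma Phys. **29**, 525 (1983).
4. S. Galtier, S. V. Nazarenko, A. C. Newell and A. Pouquet, J. Plasma Phys. **63**, 447 (2000).
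5. P. Goldreich and S. Sridhar, Astrophys. J. **438**, 763 (1995).
6. J. Cho and E. T. Vishniac, Astrophys. J. **539**, 273 (2000).
7. J. Maron and P. Goldreich, Astrophys. J. **554**, 1175 (2001).
8. A. Beresnyak, *On the parallel spectrum in MHD turbulence*, arXiv:1407.2613.
9. S. Oughton and W. H. Matthaeus, *Critical balance and the physics of MHD turbulence*, arXiv:2006.04677.
10. A. A. Schekochihin, *MHD turbulence: a biased review*, arXiv:2010.00699.
11. M. Giardi and L. Székelyhidi Jr., *Onsager's conjecture for ideal magnetohydrodynamics*, arXiv:2609.19506.
12. R. J. DiPerna and P.-L. Lions, Invent. Math. **98**, 511 (1989).
13. P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).
14. P. Isett, *Regularity in time along the coarse scale flow for the incompressible Euler equations*, arXiv:1307.0565.
15. R. H. Kraichnan, Phys. Fluids **8**, 1385 (1965).
16. A. Pouquet, U. Frisch and J. Léorat, J. Fluid Mech. **77**, 321 (1976).
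17. S. Galtier, A. Pouquet and A. Mangeney, Phys. Plasmas **12**, 092310 (2005).
18. Y. Wang, S. Boldyrev and J. C. Perez, Astrophys. J. Lett. **740**, L36 (2011).
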